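\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\C}{\operatorname{Cat}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}

\title{Basketball walks and pattern-avoiding increasing trees\\ of arbitrary arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli, Fusy, Mailler and Randazzo proved that increasing unary-binary trees whose breadth-first reading avoids~$213$ are equinumerous with a family of basketball walks. We extend this enumeration to every set of allowed outdegrees and to every pattern of length three.

For~$213$, we give a direct bijection with a family of basketball excursions. It works for all plane trees and keeps track of the whole sequence of outdegrees of the nodes. It yields an explicit generating function, which contains their theorem as a special case.

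For the three other nontrivial patterns, we determine the asymptotic behavior. In the unary-binary case, there are $12^n\exp\big(-(1+o(1))(3\pi/2)^{2/3}n^{1/3}(\log n)^{2/3}\big)$ trees avoiding~$231$, the same estimate holds for~$312$, and the number of trees avoiding~$321$ is equivalent to $c\,12^n n^{-1-\pi/\arctan(1/\sqrt{12})}$. None of these three sequences is P-recursive.
\end{abstract}

\section{Introduction}

An $n$-vertex plane tree is \emph{increasing} when its vertices carry the labels $1,\ldots,n$ and the labels grow along every branch. Listing the labels level by level, from left to right, gives a permutation. We say that the tree \emph{avoids} a pattern~$\omega$ if no subsequence of this permutation is ordered like~$\omega$. Vertices with children are called \emph{nodes}, the others \emph{leaves}.

Levin, Pudwell, Riehl and Sandberg~\cite{LPRS} studied this notion on heaps, where the shape of the tree is fixed; see also~\cite{Defant}. For forests of three-vertex trees, Bevan et al.~\cite{Shrubs} found bijections with lattice paths. When the shape is free, the closest result to ours concerns \emph{basketball walks}, whose steps are $\pm1$ and~$\pm2$. Banderier et al.~\cite[Equation~(3.14)]{BKK} showed that the generating function~$G$ of those going from~$0$ to~$1$ and positive after the origin satisfies
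\begin{equation}\label{eqG}
1+G+G^2=\C(z),\qquad\text{where }\C(z)=1+z\C(z)^2 .
\end{equation}
They conjectured that~$G$ also counts increasing unary-binary trees avoiding~$213$. This was proved by Bettinelli, Fusy, Mailler and Randazzo~\cite[Theorem~2]{BFMR}, who also kept track of the unary nodes. For the patterns $231$, $312$ and~$321$, we know only of the initial terms computed by Riehl \cite[A245888--A245890]{OEIS}.

In this work, we remove both the restriction on the outdegrees and the choice of the pattern. Throughout, $D\subseteq\mathbb N=\{0,1,2,\ldots\}$ is a finite or infinite set containing~$0$ and some $d\ge2$. We write $a_n(\omega)$ for the number of $n$-vertex increasing trees that avoid~$\omega$ and have all their outdegrees in~$D$. We begin with~$213$.

\begin{defi}
Let $\bk=(k_1,\ldots,k_m)$ be a sequence of positive integers. A \emph{$\bk$-walk} is a basketball walk from~$0$ to~$0$ made of $2k_1$ steps~$\pm1$, a step~$-2$, then $2k_2$ steps~$\pm1$, a step~$-2$, and so on until the $m$-th step~$-2$, in which every step~$\pm1$ ends at a positive height.
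\end{defi}

\begin{thm}\label{thmbij}
For every~$\bk$, there is an explicit bijection between $\bk$-walks and increasing trees avoiding~$213$ whose nodes, in breadth-first order, have $k_1,\ldots,k_m$ children.
\end{thm}

\begin{prop}\label{propgf}
Give weight~$z$ to each vertex and an extra weight~$x_k$ to each node with~$k$ children, and set $\psi(y)=\sum_{k\ge1}x_ky^k$. The generating function of increasing trees avoiding~$213$ is
\[
T=z\exp\Big(\sum_{n\ge1}\frac{b_n}{n}z^n\Big),\qquad\text{where }\ b_n=\sum_{m=1}^n\binom{2n}{n-m}[y^n]\psi(y)^m .
\]
\end{prop}

The theorem of~\cite{BFMR} is the first item in the following list of consequences. An \emph{excursion} is a nonnegative walk from~$0$ to~$0$.

\begin{prop}\label{propsteps}
\begin{enumerate}[label=(\roman*)]
\item For $D=\{0,1,2\}$, we have $a_n(213)=[z^n]G$.
\item For $D=\{0,d\}$, the number $a_{n+1}(213)$ counts $n$-step excursions with steps $-d-1$, $-1$ and $d-1$, where the step~$-1$ comes in two colors.
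\item For $D=r\mathbb N$ with $r\ge1$, the number $a_{rn+1}(213)$ counts excursions with $(2r+1)n$ steps in $\{-r,r+1\}$.
\end{enumerate}
\end{prop}

For instance, with no restriction on the outdegrees, $a_{n+1}(213)=\frac1{2n+1}\binom{3n}{n}$. Trees with even outdegrees are counted by Duchon's numbers $1,2,23,377,\ldots$~\cite{Duchon}.

\bigskip
We now turn to the other patterns. Since the root is labeled~$1$, a tree avoids~$123$ only if it is a star with decreasing leaves, and it avoids~$132$ only if its permutation is the identity. Four patterns remain. Set $\phi(y)=\sum_{k\in D}y^k$ and $\delta=\gcd D$, let $\tau>0$ solve $\tau\phi'(\tau)=\phi(\tau)$, and define
\[
\mu=\frac{\phi(\tau)}{\tau},\qquad \nu=\frac{\tau^2\phi''(\tau)}{\phi(\tau)},\qquad \theta=\arctan\sqrt{\frac\nu8},\qquad \gamma=\min_{y>0}\frac{\phi(y)^2}{y(\phi(y)-1)} .
\]
Trees of size~$n$ exist only if $n\equiv1\pmod\delta$, and their asymptotic enumeration is understood along these values.

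\begin{thm}\label{thmasy}
For every~$D$, there are constants $c_1,c_2,\eta>0$ such that
\begin{align}
a_n(213)&\sim c_1\,\gamma^n\,n^{-3/2},\label{as213}\\
a_n(\omega)&=(4\mu)^n\exp\bigg(-(1+o(1))\Big(\frac{3\pi^2}{2\nu}\Big)^{1/3}n^{1/3}(\log n)^{2/3}\bigg)\quad\text{for }\omega\in\{231,312\},\label{as231}\\
a_n(321)&=c_2\,(4\mu)^n\,n^{-1-\pi/\theta}\big(1+O(n^{-\eta})\big).\label{as321}
\end{align}
\end{thm}

For unary-binary trees, $\gamma=4$, $\mu=3$, $\nu=2/3$ and $1+\pi/\theta=12.178\ldots$

Walks on a half-line with a finite step-set have algebraic generating functions~\cite{BF}. The next result thus shows that, for $D=\{0,\ldots,d\}$, the pattern~$213$ is the only one of the four for which an identity like that of~\cite{BFMR} can hold. Recall that a series is \emph{D-finite}, and its coefficients are \emph{P-recursive}, when it solves a linear differential equation with polynomial coefficients.

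\begin{thm}\label{thmnat}
The series $\sum_n a_n(\omega)z^n$ is
\begin{enumerate}[label=(\roman*)]
\item algebraic for $\omega\in\{123,132,213\}$, whenever~$D$ is finite or eventually periodic;
\item not D-finite for $\omega\in\{231,312\}$, for every~$D$;
\item not D-finite for $\omega=321$, whenever $\theta/\pi$ is irrational. This is the case for $D=\{0,1,\ldots,d\}$ with any $d\ge2$, for $D=\mathbb N$, and for $D=\{0,d\}$ with $d\notin\{9,25\}$.
\end{enumerate}
\end{thm}

We do not decide D-finiteness for~$321$ when $\theta/\pi$ is rational, although~\eqref{as321} holds in that case too.

Section~\ref{sec213} deals with~$213$, Section~\ref{sec231} with $231$ and~$312$, and Section~\ref{sec321} with~$321$. Theorem~\ref{thmnat} is proved in Section~\ref{secnat}.

\section{Basketball walks and the pattern 213}\label{sec213}

\subsection{Generalities}

Let $v_1,\ldots,v_n$ be the vertices of a plane tree in breadth-first order and let~$\xi_i$ be the outdegree of~$v_i$. We set $Q_0=1$ and $Q_i=Q_{i-1}+\xi_i-1$. A sequence $(\xi_1,\ldots,\xi_n)$ comes from a tree, necessarily unique, if and only if $Q_i\ge1$ for $i<n$ and $Q_n=0$. Moreover,
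\begin{equation}\label{child}
v_k\text{ is a child of }v_i\iff i+Q_{i-1}\le k\le i+Q_i .
\end{equation}
We call a permutation~$\si$ \emph{valid} for the tree if $\si_i<\si_k$ for all such pairs $(i,k)$. The next lemma and its proof are those of~\cite[Lemma~7]{BFMR}, where the outdegrees are at most~$2$.

\begin{lem}\label{lemmin}
A permutation~$\si$ avoiding~$213$ is valid if and only if~$\si_i$ is a right-to-left minimum for every node~$v_i$.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Conversely, let~$\si$ be valid and let~$v_j$ be the last child of~$v_i$. For $i<k\le j$ we have $\si_k>\si_i$, or else $\si_i\si_k\si_j$ would be an occurrence of~$213$. For $k>j$, the vertex~$v_k$ has an ancestor with index in $(i,j]$, so that $\si_k>\si_i$ again.
\end{proof}

\subsection{The bijection}

A nonempty permutation avoids~$213$ exactly when it reads $\si'\,1\,\si''$, where~$\si'$ and~$\si''$ avoid~$213$ and all entries of~$\si'$ exceed those of~$\si''$. The rule $\Delta(\si)=(+1)\Delta(\si')(-1)\Delta(\si'')$ defines the classical bijection onto Dyck walks. By induction, $\si_i$ is a right-to-left minimum if and only if $\Delta(\si)$ is at height~$0$ at time~$2i$.

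\begin{proof}[Proof of Theorem~\ref{thmbij}]
Set $s_i=k_1+\cdots+k_i$ and $n=s_m+1$. The shape of the tree is determined by the indices $1=j_1<\cdots<j_m<n$ of its nodes. Let $j_{m+1}=n$. As $Q_t=1+s_i-t$ for $j_i\le t<j_{i+1}$, these indices come from a tree if and only if
\begin{equation}\label{dom}
j_{i+1}-1\le s_i\qquad\text{for }1\le i<m .
\end{equation}
By Lemma~\ref{lemmin}, the labelings to be counted are those for which $\Delta(\si)=(+1,-1)P_1\cdots P_m$, where~$P_i$ is an arbitrary Dyck walk of length $2(j_{i+1}-j_i)$.

In each~$P_i$, erase the last step and add a step~$+1$ in front. This gives an arbitrary walk from~$0$ to~$2$ that is positive after its origin. Concatenating these walks gives a walk~$S$ with $2s_m$ steps~$\pm1$, from~$0$ to~$2m$, positive after its origin. For $i<m$, its last visit to~$2i$ occurs at time $2(j_{i+1}-1)$. Cutting at these last visits reverses the construction.

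Hence our trees correspond to the walks~$S$ from~$0$ to~$2m$ such that $S_t>2i$ whenever $t>2s_i$ and $0\le i<m$. It is enough to require this for $2s_i<t\le2s_{i+1}$. Inserting a step~$-2$ after each of the times $2s_1,\ldots,2s_m$ turns these walks exactly into the $\bk$-walks.
\end{proof}

For example, the tree with permutation $1423$ whose nodes are labeled~$1$ and~$2$ has $\bk=(2,1)$. It is sent to $(+1,+1,+1,-1,-2,+1,+1,-2)$.

\subsection{Enumeration}

We use Spitzer's identity~\cite{Spitzer,Gessel}: if~$R(y)$ is the generating function of a set of weighted steps, with~$y$ marking the increment, then that of the excursions is $\exp\big(\sum_{m\ge1}\frac1m[y^0]R(y)^m\big)$.

\begin{proof}[Proof of Proposition~\ref{propgf}]
View the pair $(k_i,P_i)$ as a step of increment $k_i-|P_i|/2$ and weight $x_{k_i}z^{k_i}$. By~\eqref{dom}, $T/z$ counts the excursions made of such steps, for which $R(y)=\psi(zy)(\C(1/y)-1)$. Lagrange inversion gives $[y^n](\C(y)-1)^m=\frac mn\binom{2n}{n-m}$. Therefore
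\[
\frac1m[y^0]R(y)^m=\sum_{n\ge m}\frac{z^n}n\binom{2n}{n-m}[y^n]\psi(y)^m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propsteps}]
(i) Take $\psi(y)=uy+y^2$ and $\Phi(t)=(1+ut+t^2)^2/(1+ut)$. Then
\[
b_n=\sum_m\binom{2n}{n-m}\binom m{n-m}u^{2m-n}=[t^n]\Phi(t)^n .
\]
By Lagrange inversion, the solution of $X=z\Phi(X)$ satisfies $[z^n]\log(X/z)=\frac1n[t^n]\Phi(t)^n$. Thus $T=z\Phi(T)$, which also gives the refined count of~\cite[Proposition~3]{BFMR}. For $u=1$, this equation reads $1+T+T^2=\C(z)$, so that $T=G$ by~\eqref{eqG}.

(ii) Here $b_{dm}=\binom{2dm}{(d-1)m}=[y^0](y^{-d-1}+2y^{-1}+y^{d-1})^{dm}$, and both sides vanish for lengths not divisible by~$d$. Spitzer's identity concludes.

(iii) Here $[y^{rn}]\psi^m=\binom{n-1}{m-1}$, so that Vandermonde's identity gives
\[
\frac{b_{rn}}{rn}=\frac1{rn}\binom{(2r+1)n-1}{rn-1}=\frac1{(2r+1)n}\binom{(2r+1)n}{rn}.
\]
The last binomial coefficient is $[y^0](y^{-r}+y^{r+1})^{(2r+1)n}$, and we conclude in the same way.
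\end{proof}

\begin{proof}[Proof of~\eqref{as213}]
Take $\psi=\phi-1$ and $\Gamma(w)=w+2+1/w$. The function $t\mapsto\log\Gamma(\psi(e^t))-t$ has negative derivative where $\psi\le1$ and positive second derivative where $\psi>1$. It tends to~$+\infty$ at the right end of its domain. Its minimum $\log\gamma$ is therefore reached at a unique point $y_0=e^t$, and $\Gamma(\psi(y_0))>4$.

The sum $\sum_{m=1}^n\binom{2n}{n-m}w^m$ is $\Gamma(w)^n+O(4^n)$ for $|w|\ge1$, and $O(4^n)$ for $|w|\le1$. If $|y|=y_0$ and $|\psi(y)|\ge1$, then $|\Gamma(\psi(y))|\le\Gamma(\psi(y_0))$, with equality only for $y^\delta=y_0^\delta$. Cauchy's formula on this circle and the saddle-point method give $b_n\sim c\gamma^nn^{-1/2}$ for $\delta\mid n$. Finally, if $f_n\ge0$ and $f_n\sim cn^{-3/2}$, then $[x^n]\exp(\sum_k f_kx^k)\sim f_n\exp(\sum_k f_k)$~\cite{CNW}. We apply this with $x=(\gamma z)^\delta$.
\end{proof}

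\section{The patterns 231 and 312}\label{sec231}

\subsection{Random trees and blocks}

From now on, $\xi,\xi_1,\xi_2,\ldots$ are independent with $\PP(\xi=k)=\tau^k/\phi(\tau)$ for $k\in D$. This law has mean~$1$, variance~$\nu$ and a finite exponential moment. We set $p_0=\PP(\xi=0)$. Each $n$-vertex tree has probability $1/(\tau\mu^n)$, so that
\begin{equation}\label{expect}
a_n(\omega)=\tau\mu^n\,\EE[X_\omega],
\end{equation}
where~$X_\omega$ is the number of valid permutations avoiding~$\omega$ if $(\xi_1,\ldots,\xi_n)$ encodes a tree, and~$0$ otherwise. To \emph{tilt}~$\xi$ by~$\lambda$ is to reweight its law by $e^{\lambda\xi}/\EE e^{\lambda\xi}$. The letters~$c$ and~$C$ denote positive constants that may change from line to line.

We will often use Bernstein's inequality: for independent centered~$Y_j$ with a uniformly bounded exponential moment,
\[
\PP\Big(\Big|\sum\lambda_jY_j\Big|\ge x\Big)\le2\exp\Big(-c\min\Big(\frac{x^2}{\sum\lambda_j^2},\frac x{\max|\lambda_j|}\Big)\Big).
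\]

Cut a permutation after each index~$s$ such that $\{\si_1,\ldots,\si_s\}=\{1,\ldots,s\}$, and call the pieces \emph{blocks}. A permutation avoids~$231$ (resp.~$312$) if and only if its blocks do. A block avoiding~$231$ is its maximum followed by any permutation avoiding~$231$. A block avoiding~$312$ is any permutation avoiding~$312$ followed by its minimum. In both cases, there are $4^\ell\beta_\ell$ blocks of size~$\ell$, where
\[
\beta_\ell=\frac{4^{-\ell}}\ell\binom{2\ell-2}{\ell-1}\sim\frac{\ell^{-3/2}}{4\sqrt\pi},\qquad\sum_{\ell\ge1}\beta_\ell=\frac12 .
\]

A block on the indices $(s,s+\ell]$ is \emph{short} for a tree if $\ell\le Q_s$. By~\eqref{child}, this means that it contains no vertex together with its parent. A permutation whose blocks are all short is thus valid. For~$312$ the converse holds, because a block ends with its smallest label. It follows that $a_n(312)\le a_n(231)$. We therefore only need an upper bound for~$231$ and a lower bound for~$312$.

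Both bounds involve the cycloid $f:[0,1]\to\mathbb R_+$ given by
\[
f\Big(\frac{x-\sin x}{2\pi}\Big)=\frac{1-\cos x}{I},\qquad 0\le x\le2\pi,\qquad I=(2\pi)^{2/3}.
\]
It is symmetric about~$1/2$, and $f(t)\asymp t^{2/3}$ and $f'(t)\asymp t^{-1/3}$ near~$0$. A direct computation gives
\[
f''=-f^{-2},\qquad\int_0^1f'^2=\int_0^1\frac1f=I .
\]
Given~$\kappa$, we set $h=(\nu\kappa n^2)^{1/3}$ and $L=\kappa n/h=h^2/(\nu n)$. In view of~\eqref{expect}, Equation~\eqref{as231} says that $4^{-n}\EE[X_\omega]=e^{-(3I/2+o(1))L}$ for $\kappa=\frac13\log n$.

\subsection{The upper bound}

Fix a small $\eps>0$ and take $\kappa=(\frac13-\eps)\log n$. Call a tree \emph{tame} if $\max Q_j\le n^{0.7}$ and $|Q_i-Q_j|\le n^{0.55}$ whenever $|i-j|\le n^{0.7}$. By Bernstein's inequality and $X_{231}\le4^n$, the other trees contribute $O(e^{-cn^{0.4}})$ to $4^{-n}\EE[X_{231}]$. We may ignore them.

\paragraph{Change of measure.}
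Let $h_j=h\,(f(j/n)+\eps)$, and define $\lambda_1,\ldots,\lambda_{n+1}$ by $\lambda_{\lfloor n/2\rfloor}=0$ and $\lambda_j-\lambda_{j+1}=\kappa/h_j^2$. Then $\lambda_j=\frac Lh(\vartheta(j/n)+o(1))$ uniformly, where $\vartheta(t)=\int_t^{1/2}(f+\eps)^{-2}$. Since $|\vartheta|\le|f'|$, we get
\[
\sum_{j=1}^n\log\EE e^{\lambda_j(\xi-1)}=(1+o(1))\frac\nu2\sum_{j=1}^n\lambda_j^2\le\Big(\frac I2+o(1)\Big)L .
\]
Let~$\widetilde\PP$ be the law under which~$\xi_j$ is tilted by~$\lambda_j$. For a tree~$\mathbf t$, summation by parts gives $\sum\lambda_j(\xi_j-1)=\kappa\sum Q_j/h_j^2-\lambda_1$. Setting $w_j=\kappa(2/h_j-Q_j/h_j^2)$ and $I_\eps=\int_0^1(f+\eps)^{-1}$, we obtain
\begin{equation}\label{tilt}
\PP(\mathbf t)\le\widetilde\PP(\mathbf t)\,e^{\sum_j w_j}\,e^{-(2I_\eps-I/2+o(1))L}.
\end{equation}

For large~$n$, we have $w_j\le\alpha:=n^{-2/3}\log n$. Consider a short block $(s,s+\ell]$ in a tame tree. Then $\ell\le n^{0.7}$, and $Q_j\ge\ell-n^{0.55}$ on the block. As $2/h_j-\ell/h_j^2\le1/\ell$, the sum of the~$w_j$ over the block is at most $\kappa+\kappa n^{1.25}/(\eps h)^2\le\kappa+1$. The block thus contributes at most $\min(e^{\alpha\ell},e^{\kappa+1})$ to $e^{\sum w_j}$. Splitting the next sum at $\ell=n^{2/3}/\log^2n$ gives
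\begin{equation}\label{half}
\sum_\ell\beta_\ell\min(e^{\alpha\ell},e^{\kappa+1})\le\tfrac12e^{1/\log n}+O(n^{-\eps}\log n)=\tfrac12+o(1).
\end{equation}

\paragraph{Summing over permutations.}
Let~$\si$ be valid and avoid~$231$, and consider each of its blocks. If the first vertex of the block is a node, then the block is short, since this vertex carries its largest label. We then declare the block \emph{closed}. If the first vertex is a leaf, we \emph{mark} it, cut the rest of the block into blocks, and apply the same rule to them.

The outcome is a \emph{scheme}, that is, a sequence of \emph{items}, each of which is either a closed block or a marked point followed by a scheme. A scheme determines~$\si$. It forces $\xi_j=0$ at the marked points and $\xi_j\ne0$ at the first points of the closed blocks. These events are independent, with $\widetilde\PP$-probabilities $p_0+o(1)$ and $1-p_0+o(1)$, uniformly in~$j$.

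Hence $4^{-n}\widetilde\EE[X_{231}e^{\sum w_j};\text{tame}]$ is at most the total weight of all schemes, where a marked point weighs $p_0/4+o(1)$ and, by~\eqref{half}, the closed blocks weigh $(1-p_0)/2+o(1)$ altogether. Now
\[
\frac{p_0}4\cdot\frac2{\sqrt{p_0}}+\frac{1-p_0}2=1-\frac{\sqrt{p_0}}2-\frac{(1-\sqrt{p_0})^2}2<1-\frac{\sqrt{p_0}}2 .
\]
For large~$n$, an induction on the nesting depth then shows that the items weigh at most $1-\sqrt{p_0}/2$ in total, and the schemes at most $2/\sqrt{p_0}$. With~\eqref{tilt}, this gives $4^{-n}\EE[X_{231}]\le e^{-(2I_\eps-I/2+o(1))L}$. Letting $\eps\to0$ yields the upper bound in~\eqref{as231}.

\subsection{The lower bound}

We now take $\kappa=\frac13\log n$ and fix a small $\eps>0$. Let $m=\lfloor n^{1/4}\rfloor$, $b=1+(d-1)m$ and $N=n-m-b$, which is a multiple of~$\delta$. We require that the first~$m$ vertices have~$d$ children and that the last~$b$ be leaves. This has probability $e^{-O(m)}=e^{-o(L)}$. In between, we make~$Q_{m+j}$ follow the profile
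\[
y_j=b+h\big(f(t_j)-f(t_0)\big),\qquad t_j=\frac{j+m}{N+2m},\qquad0\le j\le N .
\]
We have $y_0=y_N=b$. As $hf(t_0)\le b$, we also have $y_j\ge hf(t_j)\ge c\,(m+\min(j,N-j))^{2/3}$. The slopes $s_j=y_j-y_{j-1}$ tend uniformly to~$0$, and $\sum s_j^2\le(I+o(1))\nu L$ by the Cauchy--Schwarz inequality.

\paragraph{The trees.}
Tilt~$\xi_{m+j}$ by the value $\lambda_j\sim s_j/\nu$ for which $Y_j=\xi_{m+j}-1-s_j$ is centered. The density of the original law with respect to the tilted one is
\[
\exp\Big(-\sum\lambda_jY_j-(1+o(1))\sum s_j^2/(2\nu)\Big).
\]
Under the tilted law, $\sum Y_j=0$ with probability at least $cn^{-1/2}$. This is the local limit theorem. Its usual Fourier proof applies, since the characteristic functions of the $\xi_{m+j}/\delta$ are uniformly bounded by $e^{-ct^2}$ on $[-\pi,\pi]$.

By Bernstein's inequality, the following bounds hold outside an event of probability $O(e^{-n^c})$. First, $|\sum\lambda_jY_j|\le L^{2/3}$. Second, for every~$i$, the sum of the first~$i$ and the sum of the last~$i$ of the~$Y_j$ are at most $(m+i)^{0.6}$ in absolute value. When also $\sum Y_j=0$, we obtain a tree satisfying
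\begin{equation}\label{tube}
Q_{m+j}\ge(1-\eps)y_j\qquad\text{for }0\le j\le N .
\end{equation}
Under~$\PP$, such trees therefore have total probability at least $e^{-(I/2+o(1))L}$.

\paragraph{The permutations.}
We choose blocks avoiding~$312$ from left to right, starting with~$m$ singletons. When $m+j$ indices are used and $N-j\ge2b$, we choose any block of size $\ell\in[(1-2\eps)y_j,(1-\eps)y_j]$. It fits because $y_j\le b+o(N-j)$, and it is short by~\eqref{tube}. When $N-j<2b$, we finish with $O(m)$ singletons.

Give weight $4^{-\ell}$ to a block of size~$\ell$. At each choice of a large block, the available blocks have total weight at least $c\,y_j^{-1/2}\ge e^{-(1+o(1))\kappa}$. The sum of the $1/y_i$ over a large block is at least $1-3\eps$, because the slopes tend to~$0$. Moreover $\sum_i1/y_i\le(I+o(1))n/h$. There are thus at most $(I+o(1))n/((1-3\eps)h)$ large blocks, and each of the above trees has
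\[
4^{-n}X_{312}\ge\exp\Big(-\frac{I+o(1)}{1-3\eps}\,L\Big).
\]
Letting $\eps\to0$ completes the proof of~\eqref{as231}.\qed

\section{The pattern 321 and walks in a wedge}\label{sec321}

\subsection{The encoding}

In a permutation avoiding~$321$, the entries that are not left-to-right maxima are increasing. Such a permutation is classically encoded by the increments $g_i\ge0$ of its running maximum. Setting $H_i=\sum_{j\le i}(g_j-1)$, the only constraints are $H_i\ge0$ and $H_n=0$. (See~\cite{HRS} for the Brownian scaling of these permutations.)

If $g_i\ge1$, exactly~$H_i$ values smaller than~$\si_i$ remain to be placed, and they occupy the next~$H_i$ indices at which~$g$ vanishes. Let $Z(i,k)$ be the number of zeros among $g_{i+1},\ldots,g_k$. By~\eqref{child}, $\si$ is valid if and only if there is no \emph{conflict}, that is, no pair $i<k$ with
\[
i+Q_{i-1}\le k\le i+Q_i,\qquad g_i\ge1,\qquad g_k=0,\qquad Z(i,k)\le H_i .
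\]

Let now the~$g_i$ be independent of each other and of the~$\xi_i$, with $\PP(g_i=k)=2^{-k-1}$. The walk $W_i=(Q_i/\sqrt\nu,H_i/\sqrt2)$ has centered steps with identity covariance. We call it \emph{admissible} on $[s,t]$ if $Q\ge1$ on $[s,t)$, $H\ge0$ on $[s,t]$, and no conflict has $s<i<k\le t$. Let~$V_n$ be the event that~$W$ is admissible on $[0,n]$ and $W_n=0$. Each permutation has probability~$4^{-n}$, so that
\begin{equation}\label{Vn}
a_n(321)=\tau(4\mu)^n\,\PP(V_n).
\end{equation}
Besides this \emph{forward} walk, we use the \emph{backward} walk $W'_i=W_i-W_n$ of length~$n$, for which conflicts and admissibility are defined in the same way.

The region $0<2H<Q$ corresponds to the wedge $K=\{0<\arg x<\theta\}$. We set $p=\pi/\theta>2$, and $u(x)=|x|^p\sin(p\arg x)$ on~$K$, with $u=0$ elsewhere. We also set $\Lambda=\lceil(\log n)^{1.1}\rceil$ and $E(w)=\sqrt{w\Lambda}+\Lambda$. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every~$a$. By Bernstein's inequality, outside an event of negligible probability,
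\begin{equation}\label{reg}
|Q_k-Q_i|,\ \ |H_k-H_i|,\ \ \big|Z(i,k)-\tfrac{k-i}2\big|\ \le\ E(k-i)\qquad\text{for }0\le i<k\le n .
\end{equation}
The next lemma shows that admissibility is close to confinement in~$K$.

\begin{lem}\label{lemwedge}
Consider the forward or backward walk of length~$n$. Outside an event of negligible probability, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $(i,k)$ is a conflict, then $Q_i\le2H_i+C\,E(Q_i)$.
\item If the walk is admissible on $[0,n]$, then $2H_t\le Q_t+C\,E(Q_t)$. This holds for $t\le n/2$ for the forward walk, and for all $t\le n$ if the walk ends at~$0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume~\eqref{reg}. For (a), we have $Q_i-2\Lambda\le k-i\le Q_i$ and $H_i\ge Z(i,k)\ge(k-i)/2-E(Q_i)$.

For (b), suppose first that $t+Q_t+3\Lambda\le n$. Then every node $i\in(t,t+\Lambda]$ has its first child $i'=i+Q_{i-1}$ in $(i,n]$. Up to a negligible probability, there are at least $c\Lambda$ such nodes. The map $i\mapsto i'$ is injective on them, so at least half of the pairs $\{i,i'\}$ can be chosen pairwise disjoint. Given the~$\xi_j$, each of these pairs has $g_i\ge1$ and $g_{i'}=0$ with probability~$1/4$, independently. So one of them does, up to a negligible probability, and a union bound makes this true for all~$t$. As this pair is not a conflict, $H_i<Z(i,i')\le Q_{i-1}/2+E(Q_{i-1})$. Since $|H_i-H_t|$ and $|Q_{i-1}-Q_t|$ are at most~$2\Lambda$, the claim follows.

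The case $t+Q_t+3\Lambda>n$ cannot occur for the forward walk with $t\le n/2$. If the walk ends at~$0$, it implies $n-t\le E(n-t)+3\Lambda$. Then $n-t=O(\Lambda)$, and so $H_t=O(\Lambda)$.
\end{proof}

We will use three known results.
\begin{enumerate}[label=(\Alph*)]
\item\label{kmt} By the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT}, applied to each coordinate, $W$ can be coupled with a planar Brownian motion~$B$ so that $\sup_{t\le n}|W_{\lfloor t\rfloor}-B_t|\le\Lambda$ outside an event of negligible probability. The same holds for the time-reversed walk.
\item\label{bm} Brownian motion started at~$x$ stays in~$K$ until time~$t$ with probability $O((|x|/\sqrt t)^p)$. Its transition density when killed on leaving~$K$ is~\cite{BS}
\[
\mathsf k_t(x,y)=\frac2{\theta t}\,e^{-\frac{|x|^2+|y|^2}{2t}}\sum_{j\ge1}I_{jp}\Big(\frac{|x||y|}t\Big)\sin(jp\arg x)\sin(jp\arg y),
\]
where the~$I_{jp}$ are modified Bessel functions. As $|\sin ja|\le j|\sin a|$, this gives, for $|x|,|y|\le\sqrt t$,
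\[
\mathsf k_t(x,y)=c_\theta\,t^{-p-1}u(x)u(y)\big(1+O((|x|^2+|y|^2)/t)\big).
\]
\item\label{dw} Consider a centered planar walk with identity covariance and all moments, started in an open wedge of angle $\theta'<\pi$ with apex~$0$. Assume that, for some $c>0$, it can reach inside the wedge arbitrarily distant points~$x$ lying at distance at least $c|x|$ from the boundary. Then it stays in the wedge for~$n$ steps with probability $\sim c'n^{-\pi/(2\theta')}$, where $c'>0$. Given this, its endpoint divided by~$\sqrt n$ converges in law, with a positive density on the wedge. This is due to Denisov and Wachtel~\cite[Theorems~1 and~3]{DW}.
\end{enumerate}

\subsection{The two ends of the walk}

Let~$F_n$ (resp.~$F'_n$) be the event that the forward (resp.\ backward) walk of length~$n$ is admissible on $[0,n]$. With $\rho_n=\sqrt n\log n$, we set
\[
A_n=\EE\big[u(W_n);F_n,\,|W_n|\le\rho_n\big],\qquad A'_n=\EE\big[u(W'_0);F'_n,\,|W'_0|\le\rho_n\big].
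\]

\begin{lem}\label{lemends}
Both $\PP(F_n)$ and $\PP(F'_n)$ are at most $n^{-p/2+o(1)}$, and both~$A_n$ and~$A'_n$ are $n^{o(1)}$.
\end{lem}

\begin{proof}
Fix $\eps>0$. On~$F_n$, Lemma~\ref{lemwedge}(b) gives $0\le2H_t\le(1+\eps)Q_t+C_\eps\Lambda$ for $t\le n/2$. By~\ref{kmt}, a Brownian motion then stays for a time~$n/2$ in a wedge of angle close to~$\theta$, starting at distance $O(\Lambda)$ from the apex. Using~\ref{bm} for this wedge and letting $\eps\to0$, we get $\PP(F_n)\le n^{-p/2+o(1)}$. Reversing time gives the same bound for~$F'_n$. The upper bounds on~$A_n$ and~$A'_n$ follow.

For the lower bounds, we first note that $(i,k)$ is not a conflict in either of the following cases:
\begin{itemize}
\item $i\le s<k$ and $H_s=0$, since $g_k=0$ would give $Z(i,k)>Z(i,s)\ge H_i$;
\item $s<i<k\le s+Q_s$, since then $k<i+Q_{i-1}$.
\end{itemize}
Let $\ell=\delta\lceil(\log n)^{0.4}\rceil$ and $b=\ell^2$. We start the forward walk with~$b$ steps having $(\xi,g)=(d,1)$. We continue with~$b$ stretches of~$b$ steps, in each of which~$Q$ increases by exactly~$\ell$ and~$H$ makes an excursion. By the local limit theorem and the count of permutations, each stretch has probability at least $cb^{-1/2}b^{-3/2}$. The whole beginning thus has probability $e^{-O(b\log b)}=n^{-o(1)}$. Each stretch starts with $Q>b$, so~$Q$ stays positive and, by the two cases above, no conflict has $i\le b+b^2$.

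We are now at $H=0$ and $Q=q\ge\ell^3$, and $q/\Lambda\to\infty$. We require the rest of the walk to stay in the wedge
\[
H>-\tfrac12,\qquad Q-q+3>(2+\eps)\big(H+\tfrac12\big),
\]
whose angle~$\theta'$ is close to~$\theta$. Our position relative to its apex does not depend on~$n$, and the steps $(\xi,g)=(d,1)$ and $(d,2)$ lead deep inside it. By~\ref{dw}, with probability at least $cn^{-\pi/(2\theta')}$, the walk stays there and ends with $u(W_n)\ge cn^{p/2}$ and $|W_n|\le\rho_n$. In this wedge, $Q\ge q-3$ and $Q-2H\ge\eps Q/(2+\eps)$. Hence Lemma~\ref{lemwedge}(a) rules out all remaining conflicts, up to a negligible probability. Letting $\eps\to0$ gives $A_n\ge n^{-o(1)}$.

For~$A'_n$, we end the walk with~$b$ steps having $(\xi,g)=(0,1)$. We precede them by~$b$ stretches as above, in each of which~$Q$ decreases by~$\ell$. We then apply~\ref{dw} to the time-reversed walk, which the steps $(\xi,g)=(0,1)$ and $(0,0)$ lead deep inside the wedge.
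\end{proof}

\subsection{Gluing the ends}

Following an idea of~\cite{DW}, we use Brownian motion only once the walk is far from the apex. Here we need a polynomial error term, which will also show that the limiting constant is positive.

\begin{lem}\label{lemglue}
Let $\eps=1/(20p)$. There is $c_0>0$ such that, uniformly for $\frac12n^{1-\eps}\le m\le n^{1-\eps}$,
\[
n^{p+1}\,\PP(V_n)=c_0A_mA'_m+O(n^{-\eps/2}).
\]
\end{lem}

\begin{proof}
Set $N=n-2m$ and $\rho=\rho_m$. Let~$\mathbf e$ be the unit vector bisecting~$K$, and write $K_s=K+s\mathbf e$. Let $J_s(x,y)$ be the probability that the walk started at~$x$ stays in~$K_s$ for~$N$ steps and ends at~$y$. Define
\[
\Sigma_s=\sum_{|x|,|y|\le\rho}\PP(F_m,W_m=x)\,J_s(x,y)\,\PP(F'_m,W'_0=y).
\]

\medskip\noindent\textbf{First step:} We claim that $\Sigma_s\le\PP(V_n)\le\Sigma_{-s}$ for $s=n^{0.3}$, up to negligible terms. We may assume~\eqref{reg} and the conclusions of Lemma~\ref{lemwedge}. Then $Q_t=O(\sqrt{n\Lambda})$ and $E(Q_t)=o(s)$ for all~$t$.

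On~$V_n$, Lemma~\ref{lemwedge}(b) keeps the walk in~$K_{-s}$, and~\eqref{reg} gives $|W_m|,|W_{n-m}|\le\rho$. This is the upper bound. Conversely, on the event measured by~$\Sigma_s$, only a conflict $(i,k)$ with $i\le n-m$ and $k>m$ can prevent~$V_n$. Then $i>m-Q_i$, so that~$W_i$ is within distance $o(s)$ of some~$W_t$ with $m\le t\le n-m$. As $W_t\in K_s$, we get $Q_i-2H_i\ge cs$, which contradicts Lemma~\ref{lemwedge}(a).

\medskip\noindent\textbf{Second step:} We estimate $J=J_{\pm s}(x,y)$. Let $M=\lfloor n^{0.9}\rfloor$ and $r=n^{0.46}$, and let~$\varphi$ be the centered Gaussian density with covariance~$M\,\mathrm{Id}$. The local limit theorem with remainder~\cite[Chapter~VII]{Petrov}, applied to each coordinate, gives
\[
\PP(W_M-W_0=w)=c_*\varphi(w)+O(M^{-3/2}),\qquad c_*=\delta/\sqrt{2\nu},
\]
for~$w$ in the appropriate lattice coset. The increments needed below lie in this coset because $n\equiv1\pmod\delta$. Moreover, $\varphi$ is $O(M^{-3/2})$-Lipschitz, and $\Lambda M^{-3/2}=O(n^{-1.3})$. Set
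\[
U_a=c_*\,\EE_x\big[\varphi(y-B_{N-M});\ B_t\in K_a\text{ for }t\le N-M\big].
\]

Dropping the constraint on the last~$M$ steps and using~\ref{kmt} gives $J\le U_{-r/2}+O(n^{-1.3})$. In the other direction, the walk moves by $o(r)$ during these steps, by~\eqref{reg}. It is therefore enough that it stays in~$K_{r/2}$ before them, so that $J\ge U_r-O(n^{-1.3})$.

Clearly, $U_r\ge c_*\mathsf k_N(x-r\mathbf e,y-r\mathbf e)$. Also, $U_{-r/2}\le c_*\mathsf k_N(x+r\mathbf e,y+r\mathbf e)$ up to a negligible term. Indeed, either $\varphi(y-B_{N-M})$ is negligible, or the Brownian bridge from~$B_{N-M}$ to~$y$ moves by $o(r)$ outside an event of negligible probability.

Now $r\le\rho$, and~$u$ is $O(\rho^{p-1})$-Lipschitz on the disk of radius~$2\rho$. By~\ref{bm}, with $c_0=c_*c_\theta$,
\[
J=c_0N^{-p-1}\Big(u(x)u(y)+O\big(\rho^{2p}(r/\rho+\rho^2/n)\big)\Big)+O(n^{-1.3}).
\]
Since $\eps<1/40$, both $r/\rho$ and $\rho^2/n$ are at most $n^{-\eps+o(1)}$. Since $(m/n)^p\asymp n^{-1/20}$, the total error is at most $m^pn^{-p-1-\eps+o(1)}$.

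We sum over~$x$ and~$y$. By Lemma~\ref{lemends}, the weights have total mass at most $m^{-p+o(1)}$, and $A_mA'_m=n^{o(1)}$. As $N=n(1+O(n^{-\eps}))$, the result follows.
\end{proof}

\begin{proof}[Proof of~\eqref{as321}]
Let $x_n=n^{p+1}\PP(V_n)$. For large $n\le n'\le2n$, Lemma~\ref{lemglue} applies to~$n$ and~$n'$ with the same $m=\lfloor n^{1-\eps}\rfloor$. Hence $|x_n-x_{n'}|=O(n^{-\eps/2})$. Summing over dyadic scales gives $x_n=x_\infty+O(n^{-\eps/2})$ for some~$x_\infty$. Lemmas~\ref{lemends} and~\ref{lemglue} also give $x_n\ge n^{-o(1)}$, which forces $x_\infty>0$. We conclude with~\eqref{Vn}.
\end{proof}

\section{Nature of the generating functions}\label{secnat}

We rely on theorems of Andr\'e, Chudnovsky and Katz, in the form used by Bostan, Raschel and Salvy~\cite[Section~2.2]{BRS}. A D-finite series with integer coefficients and positive radius of convergence satisfies an equation whose finite singular points are regular, with rational exponents. In particular, if its coefficients are equivalent to $c\,a^nn^\alpha$, then~$\alpha$ is rational~\cite[Theorem~3]{BRS}.

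\begin{proof}[Proof of Theorem~\ref{thmnat}]
(i) The series~$\phi$ is rational. For~$123$ the generating function is $z\phi(z)$, and for~$132$ it solves $X=z\phi(X)$. For~$213$, the $\bk$-walks with all $k_i\in D$ are recognized by a deterministic automaton with one counter, so they form an unambiguous context-free language. By the Chomsky--Sch\"utzenberger theorem, their generating function according to the number of steps of each kind is algebraic. We conclude by Theorem~\ref{thmbij}, as the tree has one edge for every two steps~$\pm1$.

(ii) By~\eqref{as231} and Pringsheim's theorem, $z_0=1/(4\mu)$ is a singularity, and yet every derivative of the series is bounded on $[0,z_0)$. Near a regular singular point, a solution is a finite sum of terms $(z_0-z)^\alpha\log^k(z_0-z)$ multiplied by analytic functions. With rational exponents, such a sum is either analytic or has an unbounded derivative of some order. The series is thus not D-finite.

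(iii) The first claim follows from~\eqref{as321}, applied to the sequence $(a_{\delta n+1}(321))_n$. Suppose now that $\theta/\pi$ is rational. Then $\cos2\theta=(8-\nu)/(8+\nu)$ is a totally real algebraic number, and if it is rational then it lies in $\{0,\pm\frac12,\pm1\}$. So~$\nu$ is totally real, and if it is rational then $\nu\in\{8/3,8,24\}$. This settles $D=\{0,1,2\}$, $D=\mathbb N$ and $D=\{0,d\}$, for which~$\nu$ equals $2/3$, $2$ and $d-1$.

Let finally $D=\{0,\ldots,d\}$ with $d\ge3$. Then~$\tau$ is the only positive root of $P(y)=\sum_{k=2}^d(k-1)y^k-1$, and $\frac12<\tau<1$. With $a=\tau/(1-\tau)$ and $b=\tau^{d+1}/(1-\tau^{d+1})$, the mean and variance of~$\xi$ are
\[
1=a-(d+1)b,\qquad\nu=a(1+a)-(d+1)^2b(1+b)=d-(d-2)a .
\]
Hence~$\tau$ is totally real. Descartes' rule, applied to $(1-y)^2P(y)=(d-1)y^{d+2}-dy^{d+1}+2y-1$, shows that~$P$ has at most one negative root. By the triangle inequality, this root is less than~$-\tau$.

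The algebraic integer $1/\tau\in(1,2)$ is therefore quadratic, with its conjugate in $(-1/\tau,0)$. Its trace must be~$1$ and its norm~$-1$, so that $\tau=(\sqrt5-1)/2$. But~$P$ is negative at this point for $d=3$ and positive for $d\ge4$, a contradiction.
\end{proof}

\end{document}
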